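\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textbf{Factorized Solutions to the Renormalization Group Equations for Yukawa Matrices: Three Higgs Pairs are Necessary and Sufficient}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the quark Yukawa matrices are required to run only through overall factors, the renormalization group equations constrain the number of Higgs doublets. We treat the supersymmetric standard model with $h$ Higgs pairs, keeping all gauge terms, all couplings between sectors and all phases. At one loop, constant non-zero quark mass ratios and a constant non-zero Jarlskog invariant imply $m_t^2\le (h/3)(m_u^2+m_c^2+m_t^2)$, and similarly for the down quarks. With one pair there are exactly six factorized solutions, none with mixing. With two pairs, CP-violating solutions with non-zero masses exist if and only if $m_t\le m_c+m_u$ and $m_b\le m_s+m_d$. With three pairs we construct solutions having any prescribed quark and lepton mass ratios and mixing matrices, for either neutrino ordering, and prove that they remain factorized through three loops. Three is therefore the smallest number of Higgs pairs for which the observed flavor pattern can be scale independent.
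\end{abstract}

\section*{I. Introduction}

Within each charge sector, the masses of the quarks and charged leptons span three to five orders of magnitude [1]. The quarks mix through small angles and violate CP, while two of the lepton mixing angles are large.

In general these quantities depend on the energy scale $\mu$. In the minimal supersymmetric standard model (MSSM) with right-handed neutrinos, the quark Yukawa matrices obey the one-loop renormalization group equations (RGEs) [2]
\begin{align}
\frac{dU}{dt}&=\left[3UU^\dagger+DD^\dagger+\Tr(3UU^\dagger+NN^\dagger)-G_u\right]U, \tag{1.1}\\
\frac{dD}{dt}&=\left[3DD^\dagger+UU^\dagger+\Tr(3DD^\dagger+EE^\dagger)-G_d\right]D. \tag{1.2}
\end{align}
Here $t=\ln(\mu/1\,\mathrm{GeV})/16\pi^2$, $E$ and $N$ are the charged lepton and neutrino Yukawa matrices, and $G_u,G_d$ are the gauge terms.

Desai and Vaucher [3] proposed that the flavor pattern comes from solutions whose scale dependence factors out,
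\begin{equation}
U=\lambda_t(t)\,U_0,\qquad D=\lambda_b(t)\,D_0 . \tag{1.3}
\end{equation}
They took real matrices and dropped the gauge terms and the terms coupling $U$ to $D$. The eigenvalues, unless all equal, are then proportional to $(0,0,1)$ or $(0,1,1)$. They next restored the coupling approximately, rotated by the measured mixing matrices and imposed texture zeros. The resulting mass ratios agree with the data quoted there within a factor of about four, but the final matrices are no longer factorized solutions.

Fixed points of the flavor parameters have been studied since the work of Pendleton and Ross [4,5]. In the standard model the six permutation matrices are fixed points of the CKM running [6], and this has recently been proved to all orders [7]. Fixed-point models with additional Higgs fields appear in [8,9]. The closest result to ours is that of Babu, Enkhbat and Gogoladze [10]. For finite $SU(5)$ theories, in which all anomalous dimensions vanish, they showed by a trace argument that at least three Higgs pairs are needed, and they obtained realistic quark mixing with four. That argument does not apply when the couplings run.

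We ask here whether (1.3) can hold exactly, for the complete coupled equations and with the observed masses and mixings. We allow $h$ pairs of Higgs doublets, of which one pair is light, and call its quark Yukawa matrices $M_u$ and $M_d$. A solution is \emph{factorized} if, on some interval of $t$,
\begin{equation}
M_u=\lambda_t(t)\,U_0\neq0,\qquad M_d=\lambda_b(t)\,D_0\neq0 . \tag{1.4}
\end{equation}
Nothing is assumed about the couplings of the heavy doublets or of the leptons. With $S_f=M_fM_f^\dagger$, we call the pair $(M_u,M_d)$ \emph{generic} if
\begin{equation}
\det M_u\ne0,\qquad \det M_d\neq0,\qquad \det[S_u,S_d]\neq0 . \tag{1.5}
\end{equation}
The last condition says that the masses in each sector are distinct and that the Jarlskog invariant $J$ is non-zero [11]. The observed quarks are generic.

After setting up the equations in section II, we obtain four results. The first three concern the one-loop RGEs.

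(i) For $h=1$ there are exactly six factorized solutions, up to normalization and choice of basis (section III).

(ii) For any $h$, suppose that the pair is generic and that the four quark mass ratios and $J$ are constant on an interval. This constancy is weaker than (1.4). Then (section IV)
\begin{equation}
m_t^2\le\frac h3\left(m_u^2+m_c^2+m_t^2\right),\qquad
m_b^2\le\frac h3\left(m_d^2+m_s^2+m_b^2\right). \tag{1.6}
\end{equation}
The measured masses therefore require $h\ge3$.

(iii) For $h=2$ a generic pair $(U_0,D_0)$ occurs in a factorized solution if and only if (section V)
\begin{equation}
m_t\le m_c+m_u,\qquad m_b\le m_s+m_d . \tag{1.7}
\end{equation}

(iv) For $h=3$ every set of quark and lepton mass ratios and mixing matrices occurs in a factorized solution (section VI), and this remains true at two and three loops (section VII).

The matrices used for (iv) are a special case of the ``private Higgs'' [12] and ``singularly aligned'' [13] couplings. Such alignment is in general disturbed already at one loop [13]. Our contribution there is to show that one choice survives three loops, whatever the mixing matrices are.

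\section*{II. The RG equations with $h$ Higgs pairs}

\subsection*{A. The equations}

We assume matter parity and take the superpotential
\begin{align}
W={}&\sum_{a=1}^h\left[(QU^au^c+LN^a\nu^c)H_{ua}+(QD^ad^c+LE^ae^c)H_{da}\right]\notag\\
&+H_u\,m_H\,H_d+\tfrac12\,\nu^cM_R\,\nu^c . \tag{2.1}
\end{align}
From now on $U$ stands for the list $(U^1,\dots,U^h)$ of complex $3\times3$ matrices, and similarly for $D,E,N$. For any such list $X$ define the positive semidefinite matrices
\begin{equation}
A(X)=\sum_aX^aX^{a\dagger},\quad B(X)=\sum_aX^{a\dagger}X^a,\quad C(X)_{ab}=\Tr X^aX^{b\dagger}. \tag{2.2}
\end{equation}
Their common trace is written $\|X\|^2$. A unitary change of the Higgs basis leaves $A$, $B$ and the eigenvalues of $C$ unchanged.

The general one-loop formulae [2] give
\begin{equation}
\frac{dU^a}{dt}=\gamma_QU^a+U^a\gamma_u+\sum_b(\gamma_{H_u})_{ab}U^b-G_uU^a \tag{2.3}
\end{equation}
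and the corresponding equations for $D,E,N$, with
\begin{gather}
\gamma_Q=A(U)+A(D),\qquad \gamma_L=A(E)+A(N),\notag\\
\gamma_u=2B(U),\quad\gamma_d=2B(D),\quad\gamma_e=2B(E),\quad\gamma_\nu=2B(N),\notag\\
\gamma_{H_u}=3C(U)+C(N),\qquad\gamma_{H_d}=3C(D)+C(E). \tag{2.4}
\end{gather}
The gauge terms are
\begin{gather}
G_u=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad G_d=G_u-\tfrac25g_1^2,\notag\\
G_e=3g_2^2+\tfrac95g_1^2,\qquad G_\nu=3g_2^2+\tfrac35g_1^2 . \tag{2.5}
\end{gather}
The $g_i$ are non-zero and obey $dg_i/dt=b_ig_i^3$, with $(b_1,b_2,b_3)=(6+\frac35h,\,h,\,-3)$.

The light up-type doublet is given by a unit row vector $v$ with $v\,m_H=0$, and $M_u=\sum_av_aU^a$. The matrix $m_H$ is renormalized from the left by $\gamma_{H_u}$. Hence $dv/dt=-v\gamma_{H_u}$, apart from a multiple of $v$ that preserves its length. The Higgs anomalous dimension then affects only the normalization of $M_u$:
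\begin{equation}
\frac{dM_u}{dt}=\gamma_QM_u+M_u\gamma_u+\left(v\gamma_{H_u}v^\dagger-G_u\right)M_u . \tag{2.6}
\end{equation}
The same holds for $M_d$. We shall need three consequences of these equations.

\subsection*{B. The algebraic condition}

By (2.6), a factorized solution satisfies
\begin{equation}
\gamma_QM_u+M_u\gamma_u=k_uM_u,\qquad \gamma_QM_d+M_d\gamma_d=k_dM_d . \tag{2.7}
\end{equation}
The numbers $k_u,k_d$ are eigenvalues of Hermitian operators, so they are real and we may take $\lambda_t,\lambda_b>0$. Multiplying the first equation by $M_u^\dagger$ shows that $\gamma_QS_u=k_uS_u-M_u\gamma_uM_u^\dagger$ is Hermitian. Treating the second in the same way, we get
\begin{equation}
[\gamma_Q,S_u]=[\gamma_Q,S_d]=0 . \tag{2.8}
\end{equation}

A Hermitian $3\times3$ matrix that is not a multiple of $\one$ has a simple eigenvalue. For $\gamma_Q$ the corresponding eigenvector would be shared by $S_u$ and $S_d$, making $\det[S_u,S_d]=0$. For a generic pair, (2.7) therefore forces $\gamma_Q\propto\one$. Since $M_u$ and $M_d$ are invertible, it then gives
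\begin{equation}
\gamma_Q\propto\one,\qquad\gamma_u\propto\one,\qquad\gamma_d\propto\one . \tag{2.9}
\end{equation}

\subsection*{C. Continuation to the infrared}

Write $g_3^{-2}=6(t-t_3)$ and let $I=(t_3,t_0]$, where $t_0$ is a point at which the solution is given. On $I$ the couplings $g_1,g_2$ are bounded, and $g_1$ is bounded away from zero. From (2.3),
\begin{equation}
\frac12\frac{d\|U\|^2}{dt}=\Tr\gamma_QA(U)+\Tr\gamma_uB(U)+\Tr\gamma_{H_u}C(U)-G_u\|U\|^2 . \tag{2.10}
\end{equation}
The traces are non-negative. Thus $\|U(t)\|\le\|U(t_0)\|\exp\int_t^{t_0}G_u\,dt'$, and likewise for $D,E,N$. Every solution consequently extends to all of $I$, and $E,N$ are bounded there.

The solution is real analytic on $I$. So if (1.4) holds on an interval, it holds on all of $I$. The same is true of the constancy of any analytic function of the couplings. We use this only as a property of the differential equations, and give them no physical meaning near $t_3$.

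\subsection*{D. The two quark sectors cannot run together}

Let $X,X'$ be fixed non-zero lists. We show that no solution has the form
\begin{equation}
U=\lambda(t)X,\qquad D=\lambda(t)X' \tag{2.11}
\end{equation}
on $I$ with a common $\lambda>0$, even if $t$-dependent unitary changes of the Higgs bases are allowed.

If it did, (2.10) and its counterpart for $D$ would read
\begin{equation}
\frac{d\ln\lambda}{dt}=\alpha_u\lambda^2+\ell_u-G_u=\alpha_d\lambda^2+\ell_d-G_d . \tag{2.12}
\end{equation}
Here $\alpha_u,\alpha_d$ are constants, while $\ell_u=\Tr[C(N)C(U)]/\|U\|^2$ and $\ell_d=\Tr[C(E)C(D)]/\|D\|^2$ are non-negative and bounded.

The integral $\int_I\lambda^2dt$ diverges. Otherwise (2.12) would give $\ln\lambda^2=-\frac{16}9\ln(t-t_3)+O(1)$, which itself makes the integral diverge. In particular $\lambda$ is unbounded. Subtracting the two expressions in (2.12),
\begin{equation}
(\alpha_u-\alpha_d)\lambda^2+\ell_u-\ell_d=\tfrac25g_1^2 . \tag{2.13}
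\end{equation}
Hence $\alpha_u=\alpha_d$ and $\ell_u\ge\frac25g_1^2$. The counterpart of (2.10) for $N$ now gives
\begin{equation}
\frac12\frac{d\|N\|^2}{dt}\ge3\ell_u\|U\|^2-G_\nu\|N\|^2\ge\tfrac65g_1^2\|X\|^2\lambda^2-G_\nu\|N\|^2 . \tag{2.14}
\end{equation}
The integral of the right side over $I$ is $+\infty$, whereas $\|N\|$ is bounded. This excludes (2.11).

\section*{III. Solutions and eigenvalues for one Higgs pair}

For $h=1$ we have $\gamma_Q=S_u+S_d$, so (2.8) gives $[S_u,S_d]=0$. In a common eigenbasis write $S_u=\lambda_t^2\,\diag(u_i)$ and $S_d=\lambda_b^2\,\diag(d_i)$, with constant $u_i,d_i$. Equation (2.7) becomes
\begin{align}
3\lambda_t^2u_i+\lambda_b^2d_i&=k_u\qquad\text{whenever }u_i\ne0, \tag{3.1a}\\
3\lambda_b^2d_i+\lambda_t^2u_i&=k_d\qquad\text{whenever }d_i\ne0. \tag{3.1b}
\end{align}

By section II D the functions $\lambda_t^2$ and $\lambda_b^2$ are linearly independent. Therefore both $u_i$ and $d_i$ are independent of $i$ on the set $\{i:u_i\neq0\}$, and also on the set $\{i:d_i\ne0\}$. If the two sets intersect, each contains the other. They are thus equal or disjoint, which leaves the following eigenvalues, up to normalization and a common permutation:
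\begin{equation}
\begin{array}{c|ccc|ccc}
U_0&(0,0,1)&(0,1,1)&(1,1,1)&(0,0,1)&(0,0,1)&(0,1,1)\\
D_0&(0,0,1)&(0,1,1)&(1,1,1)&(0,1,0)&(1,1,0)&(1,0,0)
\end{array} \tag{3.2}
\end{equation}

Conversely, each of these six pairs satisfies (3.1) for all $\lambda_t,\lambda_b$. Each is therefore a factorized solution for arbitrary lepton couplings.

None of them has quark mixing, or two different non-zero masses in one sector. The approximate solution of [3], with $U_0\sim(0,0,1)$ and $D_0\sim(0,\epsilon,1)$, is exact only for $\epsilon=0$.

\section*{IV. A bound on the mass eigenvalues for any number of pairs}

We now assume only that the pair is generic and that the mass ratios and $J$ are constant on an interval. By section II C the quantities
\begin{equation}
\frac{\Tr S_f^2}{(\Tr S_f)^2},\qquad\frac{\det S_f}{(\Tr S_f)^3}\quad(f=u,d),\qquad
\frac{\det[S_u,S_d]}{(\Tr S_u\,\Tr S_d)^3} \tag{4.1}
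\end{equation}
are then constant on $I$. We may evaluate them as $t\to t_3$.

\subsection*{A. The infrared limit}

Define
\begin{equation}
x=\tfrac16\ln g_3^2,\qquad\tilde U=U/g_3,\qquad\tilde D=D/g_3,\qquad\tilde\gamma=\gamma/g_3^2, \tag{4.2}
\end{equation}
so that $x\to\infty$ as $t\to t_3$. Equation (2.3) becomes
\begin{equation}
\frac{d\tilde U^a}{dx}=\tfrac73\tilde U^a-\tilde\gamma_Q\tilde U^a-\tilde U^a\tilde\gamma_u-\sum_b\left[3C(\tilde U)-\eta\right]_{ab}\tilde U^b, \tag{4.3}
\end{equation}
where $\eta=e^{-6x}\left[(3g_2^2+\frac{13}{15}g_1^2)\one-C(N)\right]=O(e^{-6x})$. The equation for $\tilde D$ has the same form. In Appendix I we show that $\tilde U,\tilde D$ stay bounded and that their derivatives tend to zero.

Take any sequence $x_n\to\infty$ along which $(\tilde U,\tilde D)$ tends to a limit $(U_*,D_*)$. Write $\gamma_{Q*},\gamma_{u*},\gamma_{d*}$ for the limits of the $\tilde\gamma$. After passing to a subsequence, $M_u/\|M_u\|$ and $M_d/\|M_d\|$ also converge, to $M_{u*}$ and $M_{d*}$. Because the quantities (4.1) are constant, this limiting pair is generic and has the original mass ratios.

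For $0\le z\le1$ the matrices $\tilde\gamma(x_n+z)$ converge uniformly to the same limits. By (2.6), $M_u(x_n+z)$ therefore converges, up to a positive factor, to
\begin{equation}
M(z)=e^{-z\gamma_{Q*}}\,M_{u*}\,e^{-z\gamma_{u*}} . \tag{4.4}
\end{equation}
The function $F(M)=\Tr MM^\dagger/|\det M|^{2/3}$ depends only on the mass ratios, so $F(M(z))$ is independent of $z$. Let $q_i$ and $r_j$ be the eigenvalues of $\gamma_{Q*}$ and $\gamma_{u*}$, and put $k=\frac13\sum_i(q_i+r_i)$. In the corresponding eigenbases,
\begin{equation}
F(M(z))=|\det M_{u*}|^{-2/3}\sum_{ij}\left|(M_{u*})_{ij}\right|^2e^{-2z(q_i+r_j-k)} . \tag{4.5}
\end{equation}
Its second derivative is a sum of non-negative terms, and each must vanish. Thus $(q_i+r_j-k)(M_{u*})_{ij}=0$, which is (2.7) for the limiting matrices. The same argument applies to $M_{d*}$. By (2.9), at every limit point,
\begin{equation}
\gamma_{Q*}=q\one,\qquad\gamma_{u*}=r_u\one,\qquad\gamma_{d*}=r_d\one . \tag{4.6}
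\end{equation}

The right side of (4.3) vanishes in the limit. Multiplying it by $U_*^{c\dagger}$ and taking the trace, we find
\begin{equation}
3\,C(U_*)^2=\omega_u\,C(U_*),\qquad \omega_u=\tfrac73-q-r_u, \tag{4.7}
\end{equation}
and similarly for $D_*$ with $\omega_d=\frac73-q-r_d$.

Both $\omega$'s are positive. If $U_*\ne0$, then $\omega_u>0$ by (4.7). If $U_*=0$, then $r_u=0$. In that case either $D_*=0$ and $q=0$, or $D_*\ne0$ and $q<\frac73$ because $\omega_d>0$. The argument for $\omega_d$ is the same.

\subsection*{B. The bound}

In Appendix II we use $\omega_u>0$ to show that $M_{u*}$ lies in the linear span of the $U_*^a$. In particular $U_*\neq0$.

By (4.7), $C(U_*)$ is $\omega_u/3$ times a projector of some rank $p\le h$. In a suitable Higgs basis, $U_*^1,\dots,U_*^p$ are then mutually orthogonal with squared norm $\omega_u/3$, and the others vanish. A further rotation makes $U_*^1=\sqrt{\omega_u/3}\,M_{u*}$. By (4.6), $B(U_*)$ is a multiple of $\one$, and its trace is $p\,\omega_u/3$. Therefore
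\begin{equation}
\frac{p\,\omega_u}9\,\one=B(U_*)\ \ge\ U_*^{1\dagger}U_*^1=\frac{\omega_u}3\,M_{u*}^\dagger M_{u*} . \tag{4.8}
\end{equation}
The largest eigenvalue of $M_{u*}^\dagger M_{u*}$ is $m_t^2/(m_u^2+m_c^2+m_t^2)$. By (4.8) it is at most $p/3\le h/3$. The down sector is treated identically, and (1.6) is proved.

For $h\le2$ the bound requires $m_t/m_c\le2$ and $m_b/m_s\le2$. The running masses of [1] give
\begin{equation}
m_t/m_c\approx270,\qquad m_b/m_s\approx53 \tag{4.9}
\end{equation}
at $M_Z$, and about $300$ and $48$ at $10^{12}$ GeV with standard model running. One and two Higgs pairs are excluded by a wide margin.

\section*{V. Solutions and eigenvalues for two Higgs pairs}

\subsection*{A. The triangle inequalities are necessary}

Consider a generic factorized solution with $h=2$. Since (2.9) holds throughout $I$, equation (2.3) only mixes $U^1$ and $U^2$ with each other. Their span is therefore independent of $t$. It is two-dimensional, since otherwise $B(U)\propto\one$ would make the three masses equal. Let $X=(X^1,X^2)$ be an orthonormal basis of it with $X^1\propto U_0$. Let $X'$ be the corresponding basis for $D$.

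In section IV B we must have $p=2$, because $p=1$ would give equal masses. So $U_*$ and $D_*$ are multiples of $X$ and $X'$, up to Higgs rotations, and (4.6) says that
\begin{equation}
B(X)=B(X')=\tfrac23\one,\qquad\omega_uA(X)+\omega_dA(X')\propto\one . \tag{5.1}
\end{equation}

We claim that $A(X)$ and $A(X')$ are separately multiples of $\one$. If not, then by (5.1) neither is. At a given $t$, diagonalize $C(U)$, so that $U^a=\sqrt{c_a}\,Z^a$ with $Z^1,Z^2$ orthonormal. By (2.9) and (5.1), both
\begin{equation}
c_1Z^{1\dagger}Z^1+c_2Z^{2\dagger}Z^2\qquad\text{and}\qquad Z^{1\dagger}Z^1+Z^{2\dagger}Z^2 \tag{5.2}
\end{equation}
are multiples of $\one$. If $c_1\ne c_2$, each $Z^a$ is proportional to a unitary matrix and $A(X)\propto\one$, contrary to assumption. Hence $C(U)=c(t)\one$ for all $t$, and likewise $C(D)=c'(t)\one$.

The traceless part of $\gamma_Q=c\,A(X)+c'A(X')$ must vanish, which fixes $c/c'$ to be a constant. The solution then has the form (2.11), which is impossible. This proves the claim.

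Now choose the quark basis so that $X^1$ is real and diagonal. From $A(X)=B(X)=\frac23\one$,
\begin{equation}
X^2X^{2\dagger}=X^{2\dagger}X^2=\tfrac23\one-X^1X^1 . \tag{5.3}
\end{equation}
Thus $X^2$ is normal and commutes with the right side. The right side is diagonal with distinct entries, so $X^2$ is diagonal too.

The diagonals of $X^1$ and $X^2$ are two orthonormal rows. Complete them to a unitary matrix with third row $w$. By (5.3), and by orthogonality to the first row,
\begin{equation}
|w_i|^2=\tfrac13,\qquad m_uw_1+m_cw_2+m_tw_3=0 . \tag{5.4}
\end{equation}
Hence $m_t\le m_c+m_u$. In the same way $m_b\le m_s+m_d$.

\subsection*{B. They are sufficient}

Given (1.7), one can choose the phases of the $w_i$ so that (5.4) holds. Reversing the last step produces diagonal lists $X,X'$ with the prescribed mass ratios and with $A=B=\frac23\one$, $C=\one$. For any CKM matrix $V$, take
\begin{equation}
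U^a=\lambda_tX^a,\qquad D^a=\lambda_bV^*X'^a,\qquad E=N=0, \tag{5.5}
\end{equation}
and let the first pair be light. All the matrices (2.4) are multiples of $\one$, so the RGEs preserve this form. This completes the proof of (iii).

Mass ratios approaching $1:1:2$ show that the constant in (1.6) cannot be lowered for $h=2$.

\section*{VI. Masses and mixing matrices for three Higgs pairs}

For non-negative numbers $m=(m_1,m_2,m_3)$, not all zero, define two angles by
\[
\frac{(m_1,m_2,m_3)}{\sqrt{m_1^2+m_2^2+m_3^2}}=(\sin\theta\sin\phi,\ \sin\theta\cos\phi,\ \cos\theta),
\]
and put
\begin{align}
X^1(m)&=\diag(\sin\theta\sin\phi,\ \sin\theta\cos\phi,\ \cos\theta),\notag\\
X^2(m)&=\diag(\cos\theta\sin\phi,\ \cos\theta\cos\phi,\ -\sin\theta),\notag\\
X^3(m)&=\diag(\cos\phi,\ -\sin\phi,\ 0). \tag{6.1}
\end{align}
The three diagonals are the rows of an orthogonal matrix. Consequently
\begin{equation}
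A(X)=B(X)=C(X)=\one, \tag{6.2}
\end{equation}
and this remains true if every $X^a$ is multiplied on the left by the same unitary matrix. We take $m_H=\diag(0,M_H,M_H)$, so that the first Higgs pair is light.

\subsection*{A. Quarks}

For any unitary $V$ let
\begin{equation}
U^a=\lambda_t\,X^a(m_u,m_c,m_t),\qquad D^a=\lambda_b\,V^*X^a(m_d,m_s,m_b). \tag{6.3}
\end{equation}
Then $M_u=U^1$ and $M_d=D^1$ have the prescribed mass ratios, and the CKM matrix is $V$, including its phase.

\subsection*{B. Charged leptons and neutrinos}

Let $P$ be the lepton mixing matrix, with its Majorana phases, and let $m_{\nu i}$ be the light neutrino masses. Take $M_R=M_0\one$ and
\begin{align}
E^a&=\lambda_\tau\,X^a(m_e,m_\mu,m_\tau),\notag\\
N^a&=\lambda_\nu\,P^*X^a\!\left(\sqrt{m_{\nu1}},\sqrt{m_{\nu2}},\sqrt{m_{\nu3}}\right). \tag{6.4}
\end{align}
The seesaw matrix is
\begin{equation}
\kappa=N^1M_R^{-1}(N^1)^T=\frac{\lambda_\nu^2}{M_0\sum_im_{\nu i}}\;P^*\diag(m_{\nu1},m_{\nu2},m_{\nu3})\,P^\dagger . \tag{6.5}
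\end{equation}
It reproduces the neutrino masses and $P$ with the single scale $M_0=\lambda_\nu^2\langle H_u\rangle^2/\sum_im_{\nu i}$. No ordering of the $m_{\nu i}$ has been used. The inverted hierarchy, which in [3] could not be combined with the charged lepton masses, is included.

\subsection*{C. The scale dependence}

By (6.2) every matrix in (2.4) is a multiple of $\one$. The forms of $U,D,E,N,m_H$ and $M_R$ are therefore all preserved, and the Yukawa RGEs reduce exactly to
\begin{align}
d\ln\lambda_t/dt&=6\lambda_t^2+\lambda_b^2+\lambda_\nu^2-G_u,\notag\\
d\ln\lambda_b/dt&=6\lambda_b^2+\lambda_t^2+\lambda_\tau^2-G_d,\notag\\
d\ln\lambda_\tau/dt&=4\lambda_\tau^2+3\lambda_b^2+\lambda_\nu^2-G_e,\notag\\
d\ln\lambda_\nu/dt&=4\lambda_\nu^2+3\lambda_t^2+\lambda_\tau^2-G_\nu . \tag{6.6}
\end{align}
In the MSSM one obtains these equations by neglecting the first two generations. Here they hold for any mass ratios and mixings.

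The solution applies above $M_H$ and $M_0$. The masses and mixings to be inserted are their running values at the threshold, below which the usual running resumes.

\section*{VII. Two and three loops}

In a supersymmetric mass-independent scheme, the non-renormalization theorem [14] preserves the form (2.3) at every order, and only the anomalous dimensions change. It suffices to show that they remain multiples of $\one$ for the couplings (6.3) and (6.4). The three-loop terms are given in [15], but we need none of their coefficients.

An $l$-loop diagram for an anomalous dimension has $n\le l$ Yukawa vertices and $n$ conjugate vertices. Gauge interactions do not act on generation or Higgs indices, so we erase the gauge lines. Every remaining vertex has three lines, and every internal line joins a vertex to a conjugate vertex.

In a connected piece, the numbers of external lines attached to the two kinds of vertices differ by a multiple of three. Both external lines therefore belong to one piece, and the other pieces give numerical factors. The two external lines carry the same species of field, since matter parity forbids mixing of $L$ with $H_d$. We join them and call the resulting line \emph{marked}. We must show that every connected graph with $n\le3$ gives a multiple of $\one$ when its marked line is cut. This is trivial for $n=0$.

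Each vertex belongs to one of four sectors, which share fields according to the cycle
\begin{equation}
U\ \overset{Q}{\longleftrightarrow}\ D\ \overset{H_d}{\longleftrightarrow}\ E\ \overset{L}{\longleftrightarrow}\ N\ \overset{H_u}{\longleftrightarrow}\ U . \tag{7.1}
\end{equation}
Neighboring sectors share exactly one species and opposite sectors share none. Each of $u^c,d^c,e^c,\nu^c$ belongs to a single sector.

\subsection*{A. Graphs with a double line}

Suppose that two unmarked lines join the same two vertices. These vertices share two species, so they belong to the same sector. Their contraction is one of the matrices $A,B,C$ or its transpose, which by (6.2) is a multiple of $\one$. The two vertices can be replaced by a plain line, and $n$ drops by one.

This step is always possible for $n=1$. It is also possible for $n=2$, where a connected graph has two disjoint double lines.

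For $n=3$, consider the $3\times3$ matrix that counts the lines between vertices and conjugate vertices. Its row and column sums equal 3, and by connectedness no entry equals 3. If two rows are $(1,1,1)$, so is the third. Hence either there are at least two double lines, one of which is unmarked, or every entry is 1.

\subsection*{B. The non-planar graph}

In the remaining case each vertex is joined once to each conjugate vertex. The lines carrying $u^c,d^c,e^c$ or $\nu^c$ pair every vertex $i$ with a conjugate vertex $\bar\imath$ of the same sector. Any two of the three pairs are joined by lines, so their sectors are equal or neighboring. The cycle (7.1) contains no triangle, so at most two sectors occur.

If two sectors occurred, one of them would belong to a single pair, say the first. Vertex $1$ would then be joined to both $\bar2$ and $\bar3$ by the one shared species. This is impossible, because a vertex has only one line of each species.

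All six vertices therefore lie in one sector. Within one sector, unitary changes of basis on its three species bring the coupling to the form $\lambda\,\delta_{ij}\delta_{ja}$. A connected contraction of these tensors sets all indices equal, and the graph stays connected when one line is cut. The result is $\lambda^6\one$. This completes the proof of (iv).

The last argument works for a single sector at any $n$. If only $\lambda_t$ and the gauge couplings are kept in the loops, the factorization holds to all orders.

With all couplings kept, the proof stops at four loops. Consider the cube with four up-type vertices on one face and four down-type vertices on the opposite face. Cutting a $u^c$ line gives $\lambda_t^4\lambda_b^4\,\delta_{ik}\sum_j|V_{ij}|^4$, which is in general not a multiple of $\one$.

\section*{VIII. Conclusion}

We have solved the factorization problem of [3] for the complete coupled RGEs. With one Higgs pair only the six unmixed solutions (3.2) exist. With two pairs any CP-violating CKM matrix can be kept fixed, but only if the non-zero quark masses in each sector form a triangle. Even the weaker requirement of constant mass ratios and constant $J$ excludes the observed quarks for $h\le2$.

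With three pairs, the light Higgs doublets can have the Yukawa and seesaw matrices
\begin{gather*}
M_u\propto\diag(m_u,m_c,m_t),\qquad M_d\propto V^*\diag(m_d,m_s,m_b),\\
M_e\propto\diag(m_e,m_\mu,m_\tau),\qquad\kappa\propto P^*\diag(m_{\nu1},m_{\nu2},m_{\nu3})\,P^\dagger,
\end{gather*}
in which only the overall factors run, through three loops.

The masses and mixings in this solution are inputs. Since every choice is allowed for $h=3$, and the observed one is forbidden for $h\le2$, factorization alone cannot predict them. It does constrain the Higgs sector. There must be at least two heavy pairs. Also, by (2.9), the sum of the squared Yukawa couplings to all doublets must be the same for $u^c$, $c^c$ and $t^c$, so the heavy doublets couple to the up quark with at least about the strength of the top coupling. Whether some other three-pair solution with the observed parameters remains factorized beyond three loops is left open.

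\section*{Appendix I}

We show that $y=(\tilde U,\tilde D)$ is bounded and that $dy/dx\to0$.

From (4.3) and $\Tr C(\tilde U)^2\ge\|\tilde U\|^4/h$,
\begin{equation}
\frac12\frac{d\|\tilde U\|^2}{dx}\le\left[\tfrac73+O(e^{-6x})\right]\|\tilde U\|^2-\frac3h\|\tilde U\|^4 . \tag{A.1}
\end{equation}
So $\tilde U$ is bounded, and the same holds for $\tilde D$.

The one-loop flow of a superpotential is known to be a gradient flow, related to the squared norm of a moment map [16]. In our case, let
\begin{align}
\Phi={}&\tfrac14\Tr\left[A(\tilde U)+A(\tilde D)\right]^2\notag\\
&+\sum_{X=\tilde U,\tilde D}\left[\tfrac12\Tr B(X)^2+\tfrac34\Tr C(X)^2-\tfrac76\|X\|^2\right]. \tag{A.2}
\end{align}
With the scalar product $\mathrm{Re}\sum_a\Tr X^{a\dagger}X'^a$, equation (4.3) and its partner read $dy/dx=-\nabla\Phi+O(e^{-6x})$. Since $y$ is bounded,
\begin{equation}
\frac{d\Phi}{dx}=-\|\nabla\Phi\|^2+O(e^{-6x}) . \tag{A.3}
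\end{equation}
As $\Phi$ is bounded along the solution, $\|\nabla\Phi\|^2$ is integrable up to $x=\infty$. Its derivative is bounded, so it tends to zero. Hence $dy/dx\to0$.

\section*{Appendix II}

We show that $M_{u*}$ lies in the span of the $U_*^a$.

Let $\sigma(x)$ be the sum of the largest eigenvalues of $\tilde\gamma_Q$ and $\tilde\gamma_u$. At every limit point, $\frac73-\sigma$ takes the value $\omega_u>0$. The limit points form a compact set, so there is a $\delta>0$ such that $\frac73-\sigma(x)\ge2\delta$ for all large $x$.

The matrix $C(\tilde U)$ is Hermitian and analytic in $x$. By Rellich's theorem [17], its eigenvalues and orthonormal eigenvectors can be chosen analytic. Let $c$ and $w$ be one such pair, and put $Z=\sum_aw_a^*\tilde U^a$. Then $\|Z\|^2=c$ and $\Tr Z^\dagger\tilde U^b=c\,w_b$. Equation (4.3) gives
\begin{align}
\frac{dc}{dx}&=w^\dagger\frac{dC(\tilde U)}{dx}\,w\notag\\
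&=2c\left(\tfrac73-3c+w^\dagger\eta w\right)-2\,\Tr Z^\dagger(\tilde\gamma_QZ+Z\tilde\gamma_u). \tag{B.1}
\end{align}
The last trace lies between $0$ and $\sigma c$. Thus $|dc/dx|$ is at most a constant times $c$, and $c$ vanishes either everywhere or nowhere. For large $x$,
\begin{equation}
\frac{dc}{dx}\ge2c\,(\delta-3c) . \tag{B.2}
\end{equation}
A non-zero eigenvalue therefore increases whenever it is below $\delta/3$. All non-zero eigenvalues consequently stay above some $c_0>0$.

The matrices $Z/\sqrt c$ belonging to the non-zero eigenvalues form an orthonormal basis of the span of the $\tilde U^a$, and this span contains $M_u$. We can therefore write
\begin{equation}
\frac{M_u}{\|M_u\|}=\sum_a\xi_a(x)\,\tilde U^a,\qquad\sum_a|\xi_a|^2\le\frac1{c_0} . \tag{B.3}
\end{equation}
The $\xi_a(x_n)$ converge along a subsequence, and the limit of (B.3) expresses $M_{u*}$ as a combination of the $U_*^a$. The proof for $M_{d*}$ is the same.

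\section*{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item G.-y. Huang and S. Zhou, Phys. Rev. \textbf{D103}, 016010 (2021), arXiv:2009.04851.
\item S. P. Martin and M. T. Vaughn, Phys. Rev. \textbf{D50}, 2282 (1994).
\item B. R. Desai and A. R. Vaucher, \textit{Solutions to the Renormalization Group Equations for Yukawa Matrices as an Answer to the Quark and Lepton Mass Problem}, arXiv preprint (September 2003).
\item B. Pendleton and G. G. Ross, Phys. Lett. \textbf{B98}, 291 (1981).
\item A. Denner, Nucl. Phys. \textbf{B347}, 184 (1990).
\item R. Alkofer, A. Eichhorn, A. Held, C. M. Nieto, R. Percacci and M. Schr\"ofl, Annals Phys. \textbf{421}, 168282 (2020), arXiv:2003.08401.
\item B. P. Dolan, Phys. Rev. \textbf{D113}, 095043 (2026), arXiv:2601.02452; arXiv:2608.28149.
\item G. G. Ross, Phys. Lett. \textbf{B364}, 216 (1995), hep-ph/9507368.
\item T. Kobayashi, H. Shirano and H. Terao, hep-ph/0412299.
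\item K. S. Babu, Ts. Enkhbat and I. Gogoladze, Phys. Lett. \textbf{B555}, 238 (2003), hep-ph/0204246.
\item C. Jarlskog, Phys. Rev. Lett. \textbf{55}, 1039 (1985).
\item R. A. Porto and A. Zee, Phys. Lett. \textbf{B666}, 491 (2008).
\item W. Rodejohann and U. Salda\~na-Salazar, arXiv:1903.00983.
\item M. T. Grisaru, W. Siegel and M. Ro\v{c}ek, Nucl. Phys. \textbf{B159}, 429 (1979).
\item I. Jack, D. R. T. Jones and C. G. North, Nucl. Phys. \textbf{B473}, 308 (1996).
\item L. Ness, Amer. J. Math. \textbf{106}, 1281 (1984); D. Green, Z. Komargodski, N. Seiberg, Y. Tachikawa and B. Wecht, JHEP \textbf{06}, 106 (2010).
\item T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, 1966), chapter II, section 6.
\end{enumerate}

\end{document}
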